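# Seiberg–Witten moduli spaces on three-manifolds with a Euclidean end: dimension, degree and diffeomorphism type

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $X$ be a closed, connected, oriented 3-manifold, and give $M=X\#\mathbb R^3$ a smooth metric that is Euclidean outside a compact set. Following Lee [L1], we call $M$ an MEE. We study the Seiberg–Witten equations on $M$ with perturbation $\omega=t\theta+w$. Here $t\ge0$, $\theta$ is a closed 2-form asymptotic to $dx_1\wedge dx_2$, and $w$ is a closed 2-form on $X$.

Lee showed that the moduli spaces are generically manifolds and are cobordant for different data, assuming $b_1>1$ when $t=0$. Their cobordism classes were not computed, and for $t>0$ her main theorem gives no formula for the dimension. We determine both. For small $t$ we determine the manifolds themselves.

Let $\mathcal M_t$ be the space of *all* smooth solutions modulo gauge; no condition is imposed at infinity. When $t>0$, each solution converges to planar vortices as $x_3\to\pm\infty$. Let $\mathcal M^n_t$ be the subset where these have vortex number $n<\infty$, and let $\partial_\pm:\mathcal M^n_t\to\mathrm{Sym}^n\mathbb C$ be the limit maps.

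**Theorem** *Let $M$ be an MEE with a $\mathrm{Spin}^c$ structure $\mathfrak s$, and let $b_1=b_1(X)$ be arbitrary.*

*(a) $\mathcal M_0$ is canonically homeomorphic to the moduli space of the closed manifold $X$, with perturbation $w$ and the conformally compactified metric. For generic $w$ it consists of a finite number $N$ of irreducible solutions, together with one reducible solution if $b_1=0$.*

*(b) Let $t>0$. For generic $w$, $\mathcal M^n_t$ is a smooth manifold of pure dimension $2n$, with a natural orientation up to one overall sign. The map $(\partial_-,\partial_+)$ is a Lagrangian immersion into $\overline{\mathrm{Sym}^n\mathbb C}\times\mathrm{Sym}^n\mathbb C$. Each of $\partial_\pm$ is proper, and*
$$|\deg\partial_\pm|=\begin{cases}1,& b_1=0,\\0,& b_1>0.\end{cases}$$
*If $b_1=0$, then $\partial_\pm$ are onto for every $w$, generic or not.*

*(c) For generic $w$ and each $n$ there is $t_n>0$ such that, for $0<t<t_n$, the space $\mathcal M^n_t$ is cut out transversely and is diffeomorphic to the disjoint union of*

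- *$N$ copies of $S^1\times\mathbb R^{2n-1}$ (of $S^0$ when $n=0$), and*
- *one copy of $\mathrm{Sym}^n\mathbb C$ if $b_1=0$.*

*(d) Let $t>0$, and suppose $[\omega]=2\pi c_1(\mathfrak s)$ in real cohomology, as is automatic when $b_1=0$. If $\mathcal M^0_t$ is cut out transversely, then*
$$\#\mathcal M^0_t\ \ge\ \operatorname{rank}\widehat{HF}(X,\mathfrak s).$$

### 1.1 Motivation

(A) INVARIANTS OF 3-MANIFOLDS. One question raised in [L1] is whether these moduli spaces yield new invariants. The Theorem answers it for their cobordism classes.

At $t=0$ the count is that of the closed manifold. For $b_1>1$ it is therefore Turaev's torsion, up to sign [MT, Tu]. For $t>0$, recall that a proper map from an oriented $2n$-manifold to $\mathrm{Sym}^n\mathbb C=\mathbb R^{2n}$ is classified up to proper cobordism by its degree. So the cobordism class records only whether $b_1$ vanishes. By (d), however, solutions that cancel in cobordism cannot always be removed.

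(B) EXISTENCE OF LOCAL MODELS. In [L1], solutions with $X=S^3$ are proposed as local models for a three-dimensional version of Taubes's $SW=Gr$. Part (b) shows that such solutions exist for every metric, every $t>0$ and every incoming vortex. The proof of (c) shows that, for generic $w$, every solution at $t=0$ is a limit of solutions with $t>0$. This differs from the expectation in [L1, Remark 6.1.5].

We do not describe the solutions for large $t$, and we do not show that $t_n$ can be taken independent of $n$.

### 1.2 Outline

- Section 2 fixes the equations.
- Section 3 bounds all solutions, proves (a), and describes the asymptotics for $t>0$.
- Section 4 sets up gauge fixing and function spaces.
- Section 5 computes the index and constructs orientations.
- Section 6 proves (b), (c) and (d).
- The Appendix collects the facts used about vortices.

### 1.3 Methods and earlier work

The decay argument of §3.3 and the use of polynomial weights in $x_3$ come from [L1]. The splitting of the deformation operator along a vortex is due to Taubes [T2]. We use a nonlinear chart (§4.3) in which the vortex may move with $x_3$, so that the quadratic term has the decay required.

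The equations are conformally invariant in dimension three, as a direct consequence of the covariance of the Dirac operator [H]. With the Keller–Osserman bound [O] and the refined Kato inequality [CGH], this gives (a).

For small $t$ the core of $M$ is tiny compared with a vortex, and we glue a solution on $X$ to a vortex. If the solution is irreducible, there is one gluing angle and one real obstruction. The zero set of the obstruction is the $S^1\times\mathbb R^{2n-1}$ of (c). Logarithmic cutoffs and excision are used as in [DK].

For $n=0$, the count in (b) agrees with a heuristic count of flow lines in Lee's survey [L2, §2.3], which also proposes a link with Heegaard Floer theory. Nguyen [N] proved the analogue of the Lagrangian and orientability statements for cylindrical ends over closed surfaces.

For (d) we close up the end by a large flat 3-torus and apply theorems of Kutluhan–Lee–Taubes [KLT]. This closure is the one used in sutured monopole homology [KM2]; closely related Floer groups are computed in [E, W].

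### 1.4 Notation and conventions

$C$ denotes a constant that may change from line to line. We write $\Delta=d^*d$, and $L^2_m$ for Sobolev spaces defined with covariant derivatives. Hermitian products are conjugate-linear in the first slot. We fix a cutoff $\chi$ with $\chi(s)=1$ for $s\le1$ and $\chi(s)=0$ for $s\ge2$. Labels (V1)–(V4) refer to the Appendix.

## 2 Preliminaries

### 2.1 The equations

Identify the *end* of $M$ with $\{|x|\ge\Re\}\subset\mathbb R^3$, and call the rest the *core*. Write $x=(z,x_3)$. Put $r=|x|$ on the end and $r=\Re$ on the core. Then $X=M\cup\{p_\infty\}$, with chart $x/|x|^2$ at $p_\infty$. We assume
$$|\nabla^m(\theta-dx_1\wedge dx_2)|\le C_mr^{-3-m}.$$
This includes the harmonic forms of [L1]. A smooth form $w$ on $X$ satisfies $|\nabla^mw|\le C_mr^{-4-m}$ on $M$.

Let $S$ be the spinor bundle. An oriented orthonormal coframe $e^j$ acts by Pauli matrices $\sigma_j=\sigma(e^j)$, with $\sigma_1\sigma_2=i\sigma_3$ and $\sigma_3=\mathrm{diag}(1,-1)$. Since the sphere at infinity bounds, $\mathfrak s$ is trivial on the end, and there we write $\psi=(\alpha,\beta)$. Put
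$$D_A=-i\sum\sigma_j\nabla_j,\qquad \nabla_{A+a}=\nabla_A-ia,\qquad q(\psi,\eta)=\sum\operatorname{Re}\langle\psi,\sigma_j\eta\rangle e^j .$$
Let $-2iF_A$ be the curvature of $\det S$. Up to normalization, the equations of [L1] for $c=(A,\psi)$ are
$$\mathcal S(c):=\big(*F_A+\tfrac12q(\psi,\psi)-\tfrac12*\omega,\ -D_A\psi\big)=0.\tag{2.1}$$
With $s_g$ the scalar curvature, solutions satisfy
$$\nabla^*\nabla\psi+\tfrac14s_g\psi+\tfrac12|\psi|^2\psi-\tfrac12\sigma(*\omega)\psi=0.\tag{2.2}$$

**2.1.1 Lemma** *On a connected open set, suppose $D_A\psi=D_A\eta=0$, $\psi\not\equiv0$ and $q(\psi,\eta)=0$. Then $\eta=if\psi$ for a real constant $f$.*

*Proof.* Where $\psi\ne0$, the last condition gives $\eta=if\psi$ with $f$ real. The Dirac equations then give $\sigma(df)\psi=0$, so $f$ is locally constant. Now apply unique continuation. □

### 2.2 The deformation operator

The infinitesimal gauge action is $d_c\xi=(d\xi,i\xi\psi)$. Its adjoint is $d_c^*(a,\eta)=d^*a+\operatorname{Re}\langle i\psi,\eta\rangle$, and $d_c^*\mathcal S(c)=0$ for all $c$.

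For a section $y=(a,\eta,f)$ of $T^*M\oplus S\oplus\mathbb R$, put
$$\mathcal D_cy=\big(*da+q(\psi,\eta)+df,\ -D_A\eta+\sigma(a)\psi+if\psi,\ d_c^*(a,\eta)\big).\tag{2.3}$$
This operator is elliptic and formally self-adjoint. With $c'=c+(a,\eta)$, define
$$\mathcal F_c(y):=\big(\mathcal S(c')+d_{c'}f,\ d_c^*(a,\eta)\big)=\mathcal S(c)+\mathcal D_cy+Q(y,y),$$
where $Q$ is a symmetric bilinear bundle map. If $\mathcal S(c')+d_{c'}f=0$, applying $d_{c'}^*$ gives
$$(\Delta+|\psi'|^2)f=0.\tag{2.4}$$
Likewise, if $c$ is a solution and the first two components of $\mathcal D_cy$ vanish, then $(\Delta+|\psi|^2)f=0$. In either case $f\in L^2_1$ forces $f=0$.

### 2.3 Analysis on an MEE

The Sobolev inequality $\|y\|_{p^*}\le C\|\nabla y\|_p$, with $p^*=3p/(3-p)$, holds on $M$. Let $\dot L^p_1$ be the completion of $C_0^\infty$ under $\|\nabla y\|_p$. Fix closed 2-forms $\gamma_i$, supported in the core, that represent a basis of $H^2_c(M)$. We call the numbers $\int a\wedge\gamma_i$ the *periods* of a 1-form $a$.

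**2.3.1 Lemma** *For $p\in\{3/2,2\}$ and 1-forms $a\in\dot L^p_1$,*
$$\|\nabla a\|_p\le C\Big(\|da\|_p+\|d^*a\|_p+\sum_i\Big|\int a\wedge\gamma_i\Big|\Big).$$

*Proof.* The Calderón–Zygmund inequality on $\mathbb R^3$ and interior estimates give this with $\|a\|_{L^p(r\le3\Re)}$ in place of the periods. If the Lemma failed, Rellich's theorem would produce a nonzero closed and coclosed $a\in L^{p^*}$ with zero periods. Then $a=d\xi$ with $\xi$ harmonic and $d\xi\to0$. Such a $\xi$ has a limit at infinity, so it is constant. □

In particular we have the scale-invariant inequalities
$$\|\xi\|_6\le C\|d\xi\|_2,\qquad\|\nabla d\xi\|_2\le C\|\Delta\xi\|_2,\qquad\|\xi\|_\infty^2\le C\|\xi\|_6\|d\xi\|_6.\tag{2.5}$$

If $g$ is replaced by $\varepsilon^2g$, equation (2.1) is preserved on keeping $A$ and $\omega$ and dividing $\psi$ by $\varepsilon$. The $L^3$ norm of $(a,\eta)$ and the $L^{3/2}$ norm of the curvature are unchanged.

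## 3 Properties of solutions

### 3.1 A priori bounds

**3.1.1 Lemma** *Every smooth solution satisfies*
$$|\psi|\le C(t^{1/2}+r^{-2}),\qquad|F_A|\le C(t+r^{-4}).\tag{3.1}$$
*The constant is locally uniform in $(g,\theta,w)$ and in $t\ge0$.*

*Proof.* By (2.2),
$$\Delta|\psi|^2+2|\nabla\psi|^2\le-|\psi|^2\big(|\psi|^2-|\omega|+s_g/2\big).$$
On a ball $B(x_0,\rho)$ in the end, put $m=\sup|\omega|$. The function $m+24\rho^2(\rho^2-|x-x_0|^2)^{-2}$ is a supersolution of $\Delta u=-u(u-m)$ and is infinite on the boundary. So $|\psi(x_0)|^2\le m+24\rho^{-2}$. Hence $\limsup_{r\to\infty}|\psi|^2\le t$, and the maximum principle gives $|\psi|^2\le\sup(|\omega|+|s_g|/2)$.

Harmonic spinors in dimension three satisfy $|d|\psi||^2\le\frac23|\nabla\psi|^2$ [CGH]. Where $|\psi|^2>|\omega|$ on the end, we therefore have $|\psi|\Delta|\psi|+\frac12|d|\psi||^2\le0$. This says that $|\psi|^{1/2}$ is subharmonic there.

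Choose $C$ so that the harmonic function $h=C(t^{1/4}+r^{-1})$ satisfies $h^4\ge|\omega|$, and so that $h\ge|\psi|^{1/2}$ at $r=\Re$. The maximum principle on $\{|\psi|^{1/2}>h\}$ shows that this set is empty. The curvature bound follows from (2.1). □

By the usual elliptic bootstrapping, any sequence of solutions for convergent data has a subsequence converging in $C^\infty_{loc}$ modulo gauge. We give $\mathcal M_t$ this topology.

### 3.2 The case $t=0$

Let $\hat g=\phi^2g$, where $\phi>0$ and $\phi=r^{-2}$ near infinity. This is a smooth metric on $X$.

**3.2.1 Proposition** *The map $(A,\hat\psi)\mapsto(A,\phi\hat\psi)$ is a homeomorphism from the moduli space of $(X,\hat g,w)$ onto $\mathcal M_0$.*

*Proof.* Put $\psi=\phi\hat\psi$. Then $\hat D_A\hat\psi=\phi^{-2}D_A\psi$ by [H], and $\hat*\,\hat q(\hat\psi,\hat\psi)=*q(\psi,\psi)$. So the two systems agree on $M$.

For a solution on $M$, (3.1) says that $\hat\psi$ and $|F_A|_{\hat g}$ are bounded near $p_\infty$. A bounded closed form on a punctured ball is closed across the puncture. So there is a coclosed $a$ on the ball, in $L^p_1$ for all $p<\infty$, with $da=F_A$. The punctured ball is simply connected, so a gauge transformation of $M$ takes $A$ to $a$ near $p_\infty$.

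The bounded spinor $\hat\psi$ solves the Dirac equation weakly across $p_\infty$, and elliptic regularity makes the solution smooth. A gauge transformation between two smooth solutions also extends smoothly. The map is thus a continuous bijection of compact Hausdorff spaces. □

We take solutions $c_0=(A_0,\psi_0)$ with $t=0$ in a gauge that is smooth on $X$. The differential of the inversion is conformal to the reflection in $dr$. So we may trivialize $S$ on the end in such a way that $\psi_0=r^{-2}\sigma(dr)\hat\psi_0$, with $\hat\psi_0$ written in a smooth frame at $p_\infty$. The connection form is then $O(r^{-2})$. Define
$$\mu(c_0):=\text{the first component of }\lim_{\rho\to\infty}\int_{r=\rho}\sigma(dr)\psi_0 .$$
Thus $\mu=\langle s_0,\hat\psi_0(p_\infty)\rangle$ for a fixed spinor $s_0\neq0$.

**3.2.2 Definition** The form $w$ is *good* if the following hold on $X$.

1. Irreducible solutions are nondegenerate.
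2. If $b_1>0$, there are no reducible solutions. If $b_1=0$, the Dirac operator of the reducible solution is invertible.
3. $\mu\ne0$ at each irreducible solution.

**3.2.3 Lemma** *Good forms are open and dense, and for them $\mathcal M_0$ is finite.*

*Proof.* It is standard that conditions 1 and 2 are open and dense and imply finiteness; see [Lim]. The solutions then vary smoothly with $w$, so it suffices to move $\mu$ off zero at one irreducible solution $(A,\psi)$ on $X$.

If $D_A\eta=\sigma(a)\psi$, then $\dot w=2da+2*q(\psi,\eta)$ is closed. Under this variation of $w$, the solution moves with velocity $(a,\eta)$ modulo gauge. So we need such a pair with $\operatorname{Re}\langle s_0,\eta(p_\infty)\rangle\ne0$.

Suppose there is none. The map $(a,\eta)\mapsto D_A\eta-\sigma(a)\psi$ has closed range of finite codimension. By duality there is a distribution $\eta'$ with $D_A\eta'=s_0\delta_{p_\infty}$ and $q(\psi,\eta')=0$. By Lemma 2.1.1, $\eta'-if\psi$ is supported at $p_\infty$ for some constant $f$. But $D_A$ raises the order of a nonzero distribution supported at a point, so it cannot produce $s_0\delta_{p_\infty}$. □

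This proves part (a) of the Theorem.

### 3.3 Asymptotics for $t>0$

Rescale so that $t=1$. Then $\omega-dx_1\wedge dx_2=O(r^{-3})$, with all derivatives. We identify a vortex $(a,\alpha)$ with the solution $(a,(\alpha,0))$ on $\mathbb R^3$.

A gauge is *temporal* if the connection form has $a_3=0$ for $r\ge\Re+1$. One is obtained by applying $e^{i\xi}$ with $\xi=-\int_0^{x_3}\chi'a_3\,dx_3$. Here $\chi'$ is a cutoff that vanishes for $r\le\Re+\frac12$ and equals 1 for $r\ge\Re+1$.

**3.3.1 Proposition** *In a temporal gauge, every solution satisfies, for $r\ge\Re+1$,*
$$|\nabla^m\beta|+|\nabla^m\partial_3A|+|\partial_3\psi|\le C_mr^{-3}.\tag{3.2}$$
*There are vortices $v_\pm=(a_\pm,\alpha_\pm)$ with*
$$|c-v_\pm|\le Cr^{-2}\quad\text{where }\pm x_3\ge0.\tag{3.3}$$
*The constants depend only on $\Re$ and on the bounds for $\psi$ and $\omega$ over the end. If one of $v_\pm$ has finite vortex number, then the other has the same number.*

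*Proof.* The second component of (2.2) reads
$$\nabla^*\nabla\beta+\tfrac12(1+|\psi|^2)\beta=O(r^{-3}).$$
So the bounded function $|\beta|$ satisfies $\Delta|\beta|+\frac12|\beta|\le Cr^{-3}$. Comparison with a multiple of $r^{-3}$ gives $|\beta|\le Cr^{-3}$.

In Coulomb gauges on small balls the solution has uniform $C^m$ bounds. Linear elliptic estimates then bound $\nabla^m\beta$. Equation (2.1) gives
$$\nabla_3\alpha=-(\nabla_1-i\nabla_2)\beta,\qquad(*F_A)_1+i(*F_A)_2=-\bar\alpha\beta+O(r^{-3}),$$
and (3.2) follows.

Integrating in $x_3$ gives the limits and (3.3). The remaining equations show that the limits are vortices. Finally, $v_+-v_-=O(|z|^{-2})$. So $|\alpha_+|\to1$ if and only if $|\alpha_-|\to1$, and in that case the winding numbers agree. □

We put $\partial_\pm[c]=[v_\pm]$. Solutions that are admissible in the sense of [L1] have finite vortex number, because their curvature is square integrable on a distant horizontal plane.

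**3.3.2 Corollary** *Each of $\partial_\pm$ is continuous and proper on $\mathcal M^n_t$. The same holds over a compact family of data.*

*Proof.* If solutions converge locally, then by (3.3) their limiting vortices converge locally. This gives continuity, since all zeros have positive multiplicity. If $\partial_\pm[c_j]$ converges in $\mathrm{Sym}^n\mathbb C$, then any local limit of the $c_j$ has that limiting vortex, and so lies in $\mathcal M^n_t$. □

Fix $R\ge\Re+3$. Let $Z_j=\{|x_3-2jR|\le R\}$, with the core included in $Z_0$. Define
$$\|y\|_{\mathcal H^m}=\sup_j\|y\|_{L^2_m(Z_j)},\qquad\|y\|_*=\sup_j\big(\|y\|_{L^2(Z_j)}+\|y\|_{L^3(Z_j)}\big).$$

**3.3.3 Lemma** *Let $c_j,c_j'$ be solutions on the end, of vortex number $n$, with uniform constants in Proposition 3.3.1 and with $c_j'$ temporal. Suppose both sequences converge in $C^\infty_{loc}$ to the same limit, and that the distance between $\partial_-c_j$ and $\partial_-c_j'$ tends to zero.*

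*Then there are gauge transformations $u_j$, equal to 1 near $r=\Re$ and tending to 1 in $C^\infty_{loc}$, with the following property. The difference $u_jc_j-c_j'$ tends to zero uniformly and in $\|\cdot\|_*$, and its connection part tends to zero in $\mathcal H^1$.*

*Proof.* Make $c_j$ temporal by the formula above, applied to $A_j-A_j'$. These gauge transformations tend to 1 locally. Now $\partial_3(c_j-c_j')$ tends to zero locally and is dominated by $Cr^{-3}$. So $v_-(c_j)-v_-(c_j')\to0$ locally.

By (V3) there are $u_j(z)$ with $u_jv_-(c_j)-v_-(c'_j)\to0$ in $L^2_2(\mathbb C)$. They tend to 1 locally, so they can be cut off to equal 1 on $|z|\le\Re+2$. Apply them to $c_j$.

Now integrate $\partial_3(u_jc_j-c_j')$ from $x_3=-\infty$, or from $x_3=\Re+2$ above the core. The integral of its absolute value tends to zero locally and is at most $C(1+|z|)^{-2}$. The same holds for the first derivatives of its connection part. Dominated convergence finishes the proof. □

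## 4 Function spaces and gauge fixing

We keep $t=1$. Later the core will shrink while $R$ stays fixed. By (2.5), the embeddings $L^2_1\subset L^6$ and $L^2_2\subset L^\infty$ on slabs are uniform as it shrinks. So is the Poincaré inequality on a fixed box containing the core: subtract the mean over an annulus, cut off, and apply (2.5). Constants below are uniform in this sense unless stated otherwise.

### 4.1 Gauge fixing

Fix a connection $A_*$ and a spinor $\Psi$ such that $|\Psi|$ and the volumes of $Z_j\cap\{|\Psi|<\frac12\}$ are bounded by a constant. Put
$$G(A,\psi)=d^*(A-A_*)+\operatorname{Re}\langle i\Psi,\psi\rangle.\tag{4.1}$$

**4.1.1 Lemma**

*(i) We have $\|\xi\|_{L^2(Z_j)}\le C(\|d\xi\|_{L^2(Z_j)}+\|\xi\Psi\|_{L^2(Z_j)})$. The operator $\Delta+|\Psi|^2$ is an isomorphism $\mathcal H^2\to\mathcal H^0$.*

*(ii) If $\psi-\Psi$ and $G(c)$ are small in $\mathcal H^0$, there is a unique small $\xi\in\mathcal H^2$ with $G(e^{i\xi}c)=0$. It depends smoothly on $c$, and $\|\xi\|_{\mathcal H^2}\le C\|G(c)\|_{\mathcal H^0}$.*

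*(iii) Suppose $G(c)=G(uc)=0$, that $\psi-\Psi$ and $u\psi-\Psi$ are small in $\mathcal H^0$, and that $u^{-1}du$ is small in $\mathcal H^1$. Then $u=1$.*

*Proof.* (i) Cut $Z_j$ into boxes so large that $|\Psi|\ge\frac12$ on at least half of each, and use the Poincaré inequality. The operator is therefore invertible on $L^2$. It remains invertible after conjugation by $e^{\delta|x_3-s|}$, for small $\delta$ and all $s$. This gives the statement for $\mathcal H^0$.

(ii) We have
$$G(e^{i\xi}c)=G(c)+\Delta\xi+|\Psi|^2\sin\xi+\operatorname{Re}\langle i\Psi,(e^{i\xi}-1)(\psi-\Psi)\rangle .$$
Apply (i) and the contraction principle.

(iii) Both $(u-1)\Psi$ and $du$ are small in $\mathcal H^0$, so $u-1$ is too. Since $du$ is small in $L^6$ on slabs, $u-1$ is uniformly small. Hence $u=e^{i\xi}$ with $\xi$ small in $\mathcal H^2$, and (ii) applies. □

### 4.2 The domain and range

Let $v$ be a vortex of number $n$. Split $y=(a,\eta,f)$ into $(a_1+ia_2,\eta_1)$ and $(a_3+if,\eta_2)$. Writing out (2.3) gives
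$$\mathcal D_v=\begin{pmatrix}i\partial_3&\Theta_v^*\\ \Theta_v&-i\partial_3\end{pmatrix},$$
where $\Theta_v$ is the complex-linear operator of (V2). Let $\Pi_v$ be the projection onto $K_v=\ker\Theta_v$ in each horizontal plane. It commutes with $\mathcal D_v$.

On the range of $\Pi_v$ we have $\mathcal D_v=i\partial_3$. On its kernel the cross terms in $\|\mathcal D_vy\|_2^2$ cancel, so (V2) gives $\|\mathcal D_vy\|_2\ge\gamma\|y\|_{L^2_1}$, with $\gamma>0$ depending only on $n$. Being self-adjoint, $\mathcal D_v$ is invertible there. It remains invertible with any weight $\rho(x_3)$ such that $|\rho'|\le\gamma\rho/2$, and
$$\|\rho y\|_{L^2_1}\le C\|\rho\,\mathcal D_vy\|_2\qquad\text{if }\Pi_vy=0\text{ and }\rho y\in L^2.\tag{4.2}$$
Put $\varsigma=\max(R,|x_3|)$, with $\varsigma=R$ on the core. The weights $\varsigma e^{-\delta|x_3|}$, for $0\le\delta\le\gamma/4$, are uniformly equivalent to weights of this kind.

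Now let $v_\pm$ be vortices of number $n$. Choose cutoffs $\kappa_\pm(x_3)$ equal to 0 for $\pm x_3\le R$ and to 1 for $\pm x_3\ge R+1$. Put $\Pi=\kappa_+\Pi_{v_+}+\kappa_-\Pi_{v_-}$.

**4.2.1 Definition** $\mathcal E$ and $\mathcal V$ are the spaces of sections on $M$ with norms
$$\|\zeta\|_{\mathcal E}=\|\varsigma(\zeta-\Pi\zeta)\|_{L^2_1}+\|\varsigma\,\partial_3\Pi\zeta\|_2,\qquad\|h\|_{\mathcal V}=\|\varsigma h\|_2 .$$

Since $\varsigma^{-1}\in L^2(\mathbb R)$, we have $\mathcal E\subset\mathcal H^1$, and $\Pi\zeta$ has limits $k_\pm(\zeta)\in K_{v_\pm}$. Put $\mathcal E_-=\ker k_-$ and $\mathcal E_0=\ker k_-\cap\ker k_+$. The $f$-component of an element of $\mathcal E$ lies in $L^2_1$.

**4.2.2 Lemma** *On $\mathbb R^3$ with $v_\pm=v$, the map $\mathcal D_v:\mathcal E_-\to\mathcal V$ is an isomorphism, with bounds independent of $v\in\mathrm{Sym}^n\mathbb C$. If $\varsigma^{-1}y\in L^2$ and $\mathcal D_vy\in\mathcal V$, then $y\in\mathcal E$.*

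*Proof.* On the range of $\Pi_v$, integrate from $-\infty$. On its kernel use (4.2). For the last claim, take $\rho=\varsigma e^{-\delta|x_3|}$ and let $\delta\to0$. □

### 4.3 A chart

Let $\nu_v(k)=k+\tau_v(k)$ be the chart of (V3). For small $\zeta\in\mathcal E$, put
$$\Phi(\zeta)=\zeta+\sum_\pm\kappa_\pm\,\tau_{v_\pm}(\Pi_{v_\pm}\zeta).$$
Since $\Pi_v\tau_v=0$, the inverse of $\Phi$ is given by the same formula with the sum subtracted.

**4.3.1 Lemma** *Let $\mathcal D'$ have the symbol of (2.3) and be bounded from $L^2_1(Z_0)$ to $L^2(Z_0)$. Suppose that on $\{\pm x_3\ge0,\ r\ge\Re+\frac12\}$ it differs from $\mathcal D_{v_\pm}$ by a term of order zero and size $O(r^{-2})$.*

*(i) The map $\zeta\mapsto\mathcal D'\Phi(\zeta)+Q(\Phi(\zeta),\Phi(\zeta))$ is smooth from a ball in $\mathcal E$ to $\mathcal V$. Its derivatives are uniformly bounded, and its derivative at 0 is $\mathcal D'$.*

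*(ii) Let $y$ be smooth with $\mathcal D'y+Q(y,y)=h$, and suppose $\|y\|_*+\|h\|_{\mathcal V}$ is small. Then $y=\Phi(\zeta)$ with $\zeta\in\mathcal E$. The part of $\|\zeta\|_{\mathcal E}$ carried by $\{r\ge R-1\}$ is at most $C(\|y\|_*+\|h\|_{\mathcal V})$. For a fixed core, so is the whole norm.*

*Proof.* Consider the upper half-space, with $v=v_+$. Write $y=\nu_v(k)+y^\perp$, where $k(x_3)=\Pi_vy$. The equation defining $\nu_v$ gives
$$\mathcal D_vy+Q(y,y)=i\,d\nu_v(k)\,k'+\mathcal D_vy^\perp+Q\big(y^\perp,\,y+\nu_v(k)\big).\tag{4.3}$$

(i) For $x_3\ge R+1$ and $y=\Phi(\zeta)$, we have $k=\Pi_v\zeta$ and $y^\perp=\zeta-k$. Here $k$ is bounded, $\varsigma k'\in L^2$, and $\varsigma y^\perp\in L^2_1\subset L^4$. So each term of (4.3) depends smoothly on $\zeta$, with values in $\mathcal V$. Multiplication by $O(r^{-2})$ maps $\mathcal H^0$ to $\mathcal V$. On the middle slab use $L^2_1\subset L^4$.

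(ii) Apply interior estimates on unit balls, absorbing the quadratic term by the smallness of $y$ in $L^3$. This bounds $y$ in $L^2_1$ on each slab, away from the core. In particular $k$ is uniformly small.

The left side of (4.3) is $h'=h+(\mathcal D_v-\mathcal D')y$, which lies in $\mathcal V$. Apply $\Pi_v$ and $1-\Pi_v$ to (4.3). In each plane this gives
$$|k'|+\|\mathcal D_vy^\perp\|\le C\big(\|h'\|+\|Q(y^\perp,y+\nu_v(k))\|\big).$$
On each slab the last term is at most $C\|y+\nu_v(k)\|_3\|y^\perp\|_6$, which is a small multiple of $\|y^\perp\|_{L^2_1}$.

Apply (4.2) to $\kappa_+y^\perp$ with $\rho=\varsigma e^{-\delta|x_3|}$, absorb this term, and let $\delta\to0$. This bounds $\varsigma y^\perp$ in $L^2_1$, and then $\varsigma k'$ in $L^2$. The lower half-space is treated in the same way. □

## 5 Fredholm theory

### 5.1 The index

Let $\mathcal N_c=\{y\in\mathcal H^1:\mathcal D_cy=0\}$. Let $\mathcal N^0_c$ be the subspace where $\|y\|_{L^2_1(Z_j)}\to0$ as $|j|\to\infty$. A solution is *regular* if $\mathcal N^0_c=0$. Write $\Omega(k,k')=\operatorname{Re}\langle ik,k'\rangle_{L^2(\mathbb C)}$ for the Kähler form on $\mathrm{Sym}^n\mathbb C$.

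**5.1.1 Proposition** *Let $c$ be a smooth configuration satisfying (3.3), with $v_\pm$ of number $n$. Then $\mathcal D_c:\mathcal E\to\mathcal V$ is Fredholm of index $2n$. Its kernel is $\mathcal N_c$, and its cokernel is dual to $\mathcal N_c^0$. The map $(k_-,k_+)$ identifies $\mathcal N_c/\mathcal N_c^0$ with a Lagrangian subspace of $(K_{v_-},-\Omega)\oplus(K_{v_+},\Omega)$.*

*Proof.* Let $b$ be bounded, tend to zero at infinity, and be $O(r^{-2})$ on the cones $|x_3|\ge r/2$. We claim that multiplication by $b$ is compact from $\mathcal E$ to $\mathcal V$. On $\zeta-\Pi\zeta$ this is Rellich's theorem. The paths $\Pi\zeta$, for bounded $\zeta$, are precompact in the sup norm. Moreover $\varsigma bk\in L^2$ for fixed $k\in K_{v_\pm}$, by exponential decay. This proves the claim.

Choose a partition of unity $\chi_0+\chi_++\chi_-=1$ with $\chi_0$ compactly supported. Take $\chi_\pm$ supported in the end, within $\{\pm x_3\ge-r/2\}$, and homogeneous of degree zero for large $r$. The claim applies to $d\chi_\pm$ and to $\chi_\pm(c-v_\pm)$. Use Lemma 4.2.2 on $\chi_\pm\zeta$ and interior estimates on $\chi_0\zeta$. This gives
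$$\|\zeta\|_{\mathcal E}\le C\|\mathcal D_c\zeta\|_{\mathcal V}+\|T\zeta\|$$
with $T$ compact. So the range is closed and the kernel is finite-dimensional.

The dual of $\mathcal V$ is $\varsigma L^2$. If $y\in\varsigma L^2$ and $\mathcal D_cy=0$, then $\mathcal D_{v_\pm}(\kappa_\pm y)\in\mathcal V$ by (3.3). So $y\in\mathcal E$ by Lemma 4.2.2. Thus $\mathcal N_c$ is both the kernel on $\mathcal E$ and the annihilator of $\mathcal D_cC_0^\infty$.

Integrating by parts over $|x_3|\le L$ and letting $L\to\infty$ gives, for $\zeta,\zeta'\in\mathcal E$,
$$\langle\mathcal D_c\zeta,\zeta'\rangle-\langle\zeta,\mathcal D_c\zeta'\rangle=\Omega(k_+,k'_+)-\Omega(k_-,k'_-).\tag{5.1}$$
Hence $\mathcal D_c\mathcal E$ has annihilator $\mathcal N_c^0$, and $\mathcal D_c\mathcal E_0$ has annihilator $\mathcal N_c$. The indices on $\mathcal E$ and $\mathcal E_0$ are therefore $\pm(\dim\mathcal N_c-\dim\mathcal N^0_c)$. They differ by $\dim\mathcal E/\mathcal E_0=4n$, so the first is $2n$.

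By (5.1) the image of $\mathcal N_c$ is isotropic. It has dimension $2n$, so it is Lagrangian. □

### 5.2 Orientation

Let $\mathcal A$ be the space of continuous configurations such that $c-v_\pm\to0$ at infinity in $\pm x_3\ge0$, for some standard vortices $v_\pm$ of number $n$; see (V1). With the sup norm, $\mathcal A$ is an affine bundle over $\mathbb C^n\times\mathbb C^n$. Hence it is contractible.

Every point of $\mathcal M^n_t$ has a representative in $\mathcal A$. Indeed, take a temporal gauge with $v_-$ standard. Then $v_+$ differs from a standard vortex by $e^{i\xi(z)}$ with $\xi,d\xi\to0$, and we apply $e^{-i\kappa_+\xi}$. By Lemma 3.3.3, such representatives can locally be chosen continuously. Two representatives differ by a gauge transformation $u$ with $u\to1$ and $du\to0$ at infinity.

For $c\in\mathcal A$ and small $\delta>0$, regard $\mathcal D_c$ as a map $e^{\delta\varsigma}L^2_1\to e^{\delta\varsigma}L^2$. By §4.2 and the partition of unity above, this is a continuous family of Fredholm operators.

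If $c$ equals a single vortex outside a compact set, separation of variables identifies the kernel and cokernel with $\mathcal N_c$ and $\mathcal N^0_c$. So the index is $2n$ throughout $\mathcal A$. At a regular solution the cokernel lies in $\mathcal N_c^0=0$, and so the kernel is $\mathcal N_c$.

**5.2.1 Lemma** *The gauge transformations $u$ above preserve an orientation of $\det\mathcal D_c$ over $\mathcal A$.*

*Proof.* After a homotopy, $u-1$ is supported in the interior of the core. Let $\hat{\mathcal D}$ be the operator (2.3) for a reducible configuration on $X$, using a metric that agrees with $g$ on the core. Put $T=\mathcal D_c\oplus\hat{\mathcal D}$.

A pair of automorphisms of the domain and range that intertwines $T$ modulo compact operators acts on the orientations of $\det T$. This defines a homomorphism to $\{\pm1\}$.

Rotate the two copies of the core into each other, through an angle equal to $\pi/2$ on the support of $u-1$ and to 0 near the boundary. This rotation intertwines $T$ modulo compact operators, and it conjugates $u\oplus1$ to $1\oplus u$. So these two have the same sign.

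The sign of $1\oplus u$ is $+1$. Indeed, $\hat{\mathcal D}$ is the sum of a complex-linear operator and an operator on which $u$ acts trivially. □

The same argument applies over a path of metrics.

### 5.3 The operator at $t=0$

Let $w$ be good and let $c_0$ be a solution with $t=0$. Let $\mathcal D^0$ be $\mathcal D_{c_0}$ with its third component replaced by $d^*a$.

If $c_0$ is irreducible, the Lax–Milgram lemma gives a function $\xi_0$ with $(\Delta+|\psi_0|^2)\xi_0=0$ and $\xi_0-1\in\dot L^2_1$. Since $|\psi_0|^2=O(r^{-4})$, we have $\xi_0\to1$ and $d\xi_0=O(r^{-2})$. Put $\mathfrak o=(d\xi_0,i\xi_0\psi_0,0)\in L^2$.

**5.3.1 Lemma** *The operator $\mathcal D^0:\dot L^2_1\to L^2$ is invertible if $c_0$ is reducible. If $c_0$ is irreducible, its kernel is spanned by $(0,i\psi_0,0)$ and its cokernel by $\mathfrak o$. In that case, if $\eta$ is a smooth spinor equal to the constant $(s,0)$ near infinity, then*
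$$\langle d\mathcal S_{c_0}(0,\eta),\mathfrak o\rangle=\operatorname{Re}(\bar\mu s).\tag{5.2}$$

*Proof.* Multiplication by an $L^3$ function is compact from $\dot L^2_1$ to $L^2$. So $\mathcal D^0$ is a compact perturbation of a formally self-adjoint operator that equals the flat operator $\mathcal D_{\rm flat}$ near infinity. That operator is semi-Fredholm, because $\|\mathcal D_{\rm flat}y\|_2=\|\nabla y\|_2$ on $\mathbb R^3$. Its null solutions in $L^2$ or $L^6$ are $O(r^{-2})$, so its kernel and cokernel coincide. Hence $\mathcal D^0$ has index zero.

Let $y=(a,\eta,f)$ be in the kernel. Then $y\to0$ at infinity, and $|\mathcal D_{\rm flat}y|\le Cr^{-2}|y|$ on the end. Convolve three times with the fundamental solution, which is $O(|x|^{-2})$. This gives in turn $y=O(r^{-1})$, $y=O(r^{-2}\log r)$ and $y=O(r^{-2})$. Also $f=0$, by §2.2.

Thus $(a,\eta)$ is a bounded solution of the linearized equations on $X\setminus p_\infty$, hence a weak solution on $X$. Since $w$ is good, it equals $d_{c_0}\xi$ for a continuous function $\xi$ on $X$. The condition $d^*a=0$ makes $\xi$ harmonic on $M$, so $\xi$ is constant. This identifies the kernel.

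The section $\mathfrak o$ annihilates the range, by gauge invariance and the equation for $\xi_0$. Finally, since $D_{A_0}\psi_0=0$, the integrand in (5.2) is the divergence of $\xi_0\,q(\psi_0,\eta)$. Its flux at infinity is $\operatorname{Re}(\bar\mu s)$. □

## 6 The moduli space

### 6.1 Smoothness and cobordism

**6.1.1 Proposition** *Let $t>0$, and let $c$ be a solution of vortex number $n$ in a temporal gauge. A neighborhood of $[c]$ in $\mathcal M^n_t$ is homeomorphic to the zero set of $\mathcal F_c\circ\Phi$ near $0\in\mathcal E$. The same holds with parameters.*

*Proof.* A zero $\zeta$ is smooth, and $f=0$ by (2.4). So it gives a solution, whose limits are $v_\pm+\nu_{v_\pm}(k_\pm(\zeta))$. Distinct small zeros are inequivalent, by Lemma 4.1.1(iii) with $(A_*,\Psi)=c$.

Conversely, let $[c_j]\to[c]$. By Lemmas 3.3.3 and 4.1.1(ii), there are gauges in which $y_j=c_j-c$ satisfies $\|y_j\|_*\to0$ and $d_c^*y_j=0$. By Lemma 4.3.1(ii), $y_j=\Phi(\zeta_j)$ with $\zeta_j\to0$ in $\mathcal E$. □

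Near a regular solution, $\mathcal M^n_t$ is therefore a manifold with tangent space $\mathcal N_c$. The charts are smoothly compatible, by Lemma 4.1.1(ii). By Proposition 5.1.1 the dimension is $2n$ and $(\partial_-,\partial_+)$ is a Lagrangian immersion. Lemma 5.2.1 orients it.

**6.1.2 Proposition** *For generic $w$, every point of $\mathcal M^n_t$ is regular. For regular data, $|\deg\partial_\pm|$ is independent of $g,\theta,w$ and $t>0$.*

*Proof.* We show that compactly supported exact variations of $w$ span the cokernel. Let $(a,\eta,f)\in\mathcal N_c^0$ be orthogonal to them, so that $da=0$. By §2.2, $f=0$.

On a ball write $a=d\xi$. Then $\eta-i\xi\psi$ satisfies the hypotheses of Lemma 2.1.1. After adding a constant to $\xi$, we get $(a,\eta)=d_c\xi$ on the ball. This determines $\xi$ uniquely, because $\psi$ vanishes on no open set. So $\xi$ is globally defined. It satisfies $(\Delta+|\psi|^2)\xi=0$, and Lemma 4.1.1(i) gives first $\xi\in\mathcal H^2$ and then $\xi=0$.

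By Corollary 3.3.2, $\mathcal M^n_t$ is exhausted by the compact sets $\partial_-^{-1}(\text{closed ball})$. Over each of these, finitely many variations suffice. Sard's theorem then shows that regularity over it is an open dense condition on $w$.

For the second claim, rescale two sets of data to $t=1$. Pull them back by diffeomorphisms that are dilations near infinity, so that their Euclidean coordinates agree there. Join the two pairs $(g,\omega)$ by a line segment and perturb it as above. The parametrized moduli space is an oriented cobordism, and $\partial_\pm$ are proper on it by Corollary 3.3.2. □

### 6.2 Gluing for small $t$

Fix $n$ and a good $w$, and let $t=\varepsilon^2$. Work with the metric $\varepsilon^2g$ and the corresponding coordinates. For notation, take the original $\Re$ to be 1. The core then has radius $\varepsilon$, and we take $R=4$. On the end,
$$\omega-dx_1\wedge dx_2=O(\varepsilon^3r^{-3}+\varepsilon^2r^{-4}).$$

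Let $c_0$ be a solution with $t=0$. In the new scale, $|c_0|\le C\varepsilon r^{-2}$ on the end. We treat irreducible $c_0$. In the reducible case, omit $\vartheta$, $\lambda$, $e$ and $\ell$ throughout. All estimates are uniform in the vortex.

(A) APPROXIMATE SOLUTIONS.

Let $v=(a_v,\alpha_v)$ be a vortex of number $n$, in radial gauge on $|z|\le3$. For $\vartheta\in\mathbb R/2\pi\mathbb Z$, put $c_0^\vartheta=(A_0,e^{i\vartheta}\psi_0)$ and
$$\tilde c(v,\vartheta)=\chi(r)\,c_0^\vartheta+\big(1-\chi(r/\varepsilon)\big)v .$$
On the core this means $c_0^\vartheta$.

Identify $(v,\vartheta)$ with $(uv,\vartheta+\arg u(0))$ whenever $u(z)$ is constant on $|z|\le3$. The construction below is equivariant under these identifications. The quotient $\mathbf{Gl}$ is a circle bundle over $\mathrm{Sym}^n\mathbb C$.

Define $G$ by (4.1), with $A_*$ the connection of $\tilde c$ and $\Psi=(1-\chi(r/\varepsilon))(\alpha_v,0)$. It does not depend on $\vartheta$. For $c=\tilde c+(a,\eta)$, put
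$$\mathcal F(y)=\big(\mathcal S(c)+d_cf,\ G(c)\big)=\mathcal F(0)+\mathcal D'y+Q(y,y).$$

For $2\varepsilon\le r\le1$, both summands of $\tilde c$ are solutions, so $\mathcal S(\tilde c)=2Q(c_0^\vartheta,v)+O(\varepsilon^3r^{-3})$. Also $v=(0,(\alpha_v(0),0))+O(r)$, with $\nabla v=O(1)$. Hence, on all of $\{r\le1\}$,
$$\mathcal S(\tilde c)=\mathfrak m+O(\varepsilon/r),\qquad\mathfrak m:=d\mathcal S_{c_0^\vartheta}\Big(0,\big(1-\chi(r/\varepsilon)\big)(\alpha_v(0),0)\Big).\tag{6.1}$$
Both $\mathfrak m$ and $G(\tilde c)$ are $O(\varepsilon r^{-2})$ there. On $r\ge1$ we have $\mathcal F(0)=O(\varepsilon r^{-3})$. Therefore
$$\|\mathcal F(0)\|_{\mathcal V}\le C\varepsilon^{1/2}.\tag{6.2}$$

(B) UNIFORM INVERTIBILITY.

Choose a section $e=(e_1,0,0)$, supported in the core, with $\langle e,\mathfrak o\rangle=1$. This is possible because $d\xi_0$ vanishes on no open set. Choose a nonzero bump function $b\ge0$ in the core, and put
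$$\ell_\vartheta(y)=\int b\operatorname{Re}\langle ie^{i\vartheta}\psi_0,\eta\rangle .$$
In the new scale, renormalize $e$ and $\mathfrak o$ to keep their $L^2$ norms, and $\ell_\vartheta$ to keep its norm on $\dot L^2_1$. From now on $\mathcal D^0$ and $\mathfrak o$ refer to $c_0^\vartheta$.

By Lemma 5.3.1, the map $(y,\lambda)\mapsto(\mathcal D^0y-\lambda e,\ell_\vartheta y)$ is an isomorphism. Its bounds are independent of the scale.

**6.2.1 Lemma** *For small $\varepsilon$, the map*
$$\mathbf L:\mathcal E_-\oplus\mathbb R\to\mathcal V\oplus\mathbb R,\qquad\mathbf L(\zeta,\lambda)=(\mathcal D'\zeta-\lambda e,\ \ell_\vartheta\zeta)$$
*has a uniformly bounded inverse.*

*Proof.* The operator $\mathcal D'$ is a compact perturbation of $\mathcal D_{\tilde c}$, so $\mathbf L$ has index zero by Proposition 5.1.1.

Let $\varrho$ equal 1 for $r\le\varepsilon^{2/3}$, equal 0 for $r\ge\varepsilon^{1/3}$, and be linear in $\log r$ in between. Then $\|d\varrho\|_3\to0$. On the support of $\varrho$, the difference $\mathcal D'-\mathcal D^0$ is a bounded multiplication operator. On the support of $1-\varrho$, the difference $\mathcal D'-\mathcal D_v$ is $O(\varepsilon r^{-2})$ and vanishes for $r\ge2$. Both differences tend to zero in $L^3$ on these sets. By Hölder's inequality,
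$$\|\mathcal D^0(\varrho\zeta)-\varrho\mathcal D'\zeta\|_2+\|\mathcal D_v((1-\varrho)\zeta)-(1-\varrho)\mathcal D'\zeta\|_{\mathcal V}=o(1)\|\zeta\|_{\mathcal E}.\tag{6.3}$$
The isomorphism above bounds $\varrho\zeta$ and $\lambda$. Lemma 4.2.2 bounds $(1-\varrho)\zeta$. Add the two estimates and absorb the error. □

(C) THE OBSTRUCTION.

By (6.2), Lemma 6.2.1 and Lemma 4.3.1(i), the system
$$\mathcal F(\Phi(\zeta))=\lambda e,\qquad\ell_\vartheta\zeta=0\tag{6.4}$$
has a unique solution $(\zeta,\lambda)$ in a ball of fixed radius in $\mathcal E_-\oplus\mathbb R$. It satisfies $\|\zeta\|_{\mathcal E}+|\lambda|\le C\varepsilon^{1/2}$. Where $\lambda=0$, equation (2.4) gives $f=0$, and we obtain a Seiberg–Witten solution with $\partial_-=[v]$.

We need uniform charts on $\mathbf{Gl}$. For $k\in K_v$, let $v_k$ be $v+\nu_v(k)$, put into radial gauge on $|z|\le3$. Do this by a gauge transformation $e^{i\xi_k}$, where $\xi_k$ is minus the radial integral from 0 of the added connection form, cut off outside $|z|\le4$. Then $(k,\vartheta)$ are coordinates on $\mathbf{Gl}$. Give $\mathbf{Gl}$ the metric for which they are orthonormal at $k=0$. It is complete, by (V3).

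**6.2.2 Lemma** *As $\varepsilon\to0$, the function $\varepsilon^{-1/2}\lambda$ converges uniformly on $\mathbf{Gl}$, together with its gradient, to*
$$\lambda_0(v,\vartheta)=\operatorname{Re}\big(\bar\mu e^{-i\vartheta}\alpha_v(0)\big).$$

*Proof.* Pair the first equation of (6.4) with $\varrho\,\mathfrak o$. The right side gives $\lambda$. On the left:

- the quadratic term is $O(\varepsilon)$;
- the linear term is $o(\varepsilon^{1/2})$, by (6.3) and because $\mathfrak o$ annihilates the range of $\mathcal D^0$;
- the term $O(\varepsilon/r)$ in (6.1) contributes $O(\varepsilon)$;
- $G(\tilde c)$ contributes nothing, since the third component of $\mathfrak o$ is zero.

In the original scale $\mathfrak m$ is $\varepsilon$ times the section in (5.2), with $s=\alpha_v(0)$. Rescaling multiplies its $L^2$ norm by $\varepsilon^{-1/2}$. So $\langle\mathfrak m,\varrho\,\mathfrak o\rangle=\varepsilon^{1/2}(\lambda_0+o(1))$. This proves uniform convergence.

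In a chart, identify the spaces $\mathcal E_-$ for $v$ and $v_k$ by
$$\zeta\mapsto\zeta+(\kappa_++\kappa_-)(\Pi_{v_k}-1)\Pi_v\zeta .$$
By (V2) and (V3), $v_k$, $\Pi_{v_k}$ and $\nu_{v_k}$ have uniformly bounded derivatives in $k$. The $\vartheta$-derivatives of $\mathcal D'$ are multiplication operators bounded in $L^3$. So the system (6.4) has uniformly bounded derivatives in $(k,\vartheta,\zeta,\lambda)$.

The derivatives of $\mathcal F(0)$ in $(k,\vartheta)$ are $O(\varepsilon r^{-2})$ and are supported in $r\le2$. So they too satisfy (6.2). Differentiating (6.4) twice now shows that $\varepsilon^{-1/2}\lambda$ is uniformly bounded in $C^2$ in the charts. The same is true of $\lambda_0$. Interpolation gives convergence of the gradients. □

### 6.3 The gluing map is a bijection

**6.3.1 Proposition** *For small $\varepsilon$, the construction gives a bijection onto $\mathcal M^n_t$. Its domain is the disjoint union of the sets $\lambda^{-1}(0)\subset\mathbf{Gl}$, one for each irreducible $c_0$, and of $\mathrm{Sym}^n\mathbb C$ for the reducible $c_0$ if there is one.*

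*Proof of injectivity.* In the original scale, a glued solution is $O(\varepsilon)$-close to $c_0^\vartheta$ on the core. So different $c_0$ give different solutions.

Equivalent solutions have the same $\partial_-$, so they come from $(v,\vartheta)$ and $(v,\vartheta')$ with the same $v$. They satisfy the same condition $G=0$, so they are equal by Lemma 4.1.1(iii). The equation $\ell_\vartheta\zeta=0$ says that
$$\vartheta=\arg\int b\,\langle\psi_0,\psi\rangle.\tag{6.5}$$
Hence $\vartheta=\vartheta'$.

*Proof of surjectivity.* Let $c_j$ be solutions of vortex number $n$ with $\varepsilon=\varepsilon_j\to0$. It suffices to show that a subsequence consists of glued solutions. We pass to subsequences freely.

STEP 1. LIMITS AT THE TWO SCALES. In the original scale, the $c_j$ converge locally modulo gauge to some $c_0\in\mathcal M_0$. In the new scale, (3.1) reads
$$|\psi_j|\le C(1+\varepsilon r^{-2}),\qquad|F_{A_j}|\le C(1+\varepsilon^2r^{-4}).\tag{6.6}$$
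So the $c_j$ converge locally modulo gauge on $\mathbb R^3\setminus0$. The limit is a solution for $\omega=dx_1\wedge dx_2$ with bounded spinor.

Its singularity is removable, as in Proposition 3.2.1. The maximum principle gives $\beta=0$, so the limit is a vortex. Let $v_j$ represent $\partial_-c_j$, in radial gauge on $\mathbb C$. By (3.3), which holds uniformly, that vortex is the local limit of the $v_j$.

STEP 2. A GAUGE NEAR THE CORE. The neck is simply connected. So we can choose one gauge in which the first convergence holds on the core and the second holds on $\{r\ge\frac14\}$. Let $\tilde A_j$ be the connection of $\tilde c(v_j,\cdot)$, and put $a_j=A_j-\tilde A_j$. Choose $\xi_j$, decaying at infinity, so that $a_j'=\chi(r)a_j+d\xi_j$ is coclosed.

We claim that $\|da'_j\|_{3/2}\to0$. For fixed large $\rho$, this holds on $r\le\rho\varepsilon$ and on $r\ge\rho^{-1}$ by Step 1. By (6.6), the region in between contributes at most $C\rho^{-2}$. This proves the claim.

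The periods of $a_j'$ also tend to zero. So $\|a_j'\|_3\to0$, by Lemma 2.3.1. By interior estimates, $a_j'\to0$ in $C^\infty_{loc}$ at both scales.

Apply $e^{i\xi_j}$. Now $A_j-\tilde A_j=a_j'+(1-\chi(r))a_j$. This form is coclosed on $r\le1$ and tends to zero locally at both scales. Hence the spinors converge at both scales, to the limits of Step 1 up to constant phases.

Multiply by constants so that $c_j-v_j\to0$ locally on $\mathbb R^3\setminus0$. Then $c_j\to c_0^\vartheta$ in the original scale, for some $\vartheta$. The same three-region argument, using (6.6), gives
$$\|c_j-\tilde c(v_j,\vartheta)\|_{L^3(r\le2)}\to0.$$

STEP 3. A GLOBAL GAUGE. Apply Lemma 3.3.3 on $\{r\ge\frac12\}$ with $c_j'=v_j$. This gives
$$\|c_j-\tilde c(v_j,\vartheta)\|_*\to0,\qquad\|G(c_j)\|_{\mathcal H^0}\to0 .$$
By Lemma 4.1.1(ii), we may arrange $G(c_j)=0$ while keeping the first limit.

Define $\vartheta_j$ by (6.5), so that $\vartheta_j\to\vartheta$. Put $y_j=c_j-\tilde c(v_j,\vartheta_j)$. Then $\mathcal F(y_j)=0$, $\ell_{\vartheta_j}y_j=0$ and $\|y_j\|_*\to0$.

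STEP 4. UNIQUENESS. By Lemma 4.3.1(ii), $y_j=\Phi(\zeta_j)$, and the part of $\|\zeta_j\|_{\mathcal E}$ carried by $r\ge3$ tends to zero. The vortex $v_j+\nu_{v_j}(k_-(\zeta_j))$ is equivalent to $v_j$. So $k_-(\zeta_j)=0$, by (V3).

The nonlinear part of $\mathcal F(\Phi(\zeta_j))$ has norm $o(1)\|\zeta_j\|_{\mathcal E}$. On $r\le4$ this follows from $\|\zeta_j\|_3\to0$. Elsewhere it follows from (4.3). Lemma 6.2.1 now gives $\|\zeta_j\|_{\mathcal E}\le C\varepsilon^{1/2}$. Thus $(\zeta_j,0)$ is the solution of (6.4). □

### 6.4 Diffeomorphism type and degree

*Proof of (c).* We have $\lambda_0^2+(\partial_\vartheta\lambda_0)^2=|\mu\,\alpha_v(0)|^2$, and $\mu\neq0$. Where $\alpha_v(0)$ is small, (V4) and the complex linearity of $K_v$ bound the $k$-derivative of $\lambda_0$ from below. So there is $\delta>0$ with $|d\lambda_0|\ge\delta$ on $\{|\lambda_0|\le\delta\}$.

Since $\mathbf{Gl}$ is complete, the flow of $\nabla\lambda_0/|\nabla\lambda_0|^2$ identifies this set with $\lambda_0^{-1}(0)\times[-\delta,\delta]$. By Lemma 6.2.2, for small $\varepsilon$ the set $\lambda^{-1}(0)$ is a transverse zero set, and it is a graph over $\lambda_0^{-1}(0)$.

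By (V1), $\mathbf{Gl}$ is the space of pairs $(P,\vartheta)$ with $P$ monic of degree $n$, and
$$\lambda_0^{-1}(0)=\{(P,\vartheta):\ P(0)\in i\mu e^{i\vartheta}\mathbb R\}.$$
For $n\ge1$ this is $S^1\times\mathbb R\times\mathbb C^{n-1}$. For $n=0$ it is two points.

Next we show that each glued solution $c$ is regular. The linearization of (6.4) in $(\zeta,\lambda)$ is invertible. Also, differentiating (6.4) in a direction with $d\lambda\ne0$ expresses $e$ as a variation of $\mathcal S(c)+d_cf$. Hence every compactly supported section of $T^*M\oplus S$ has the form $d\mathcal S_c(a,\eta)+d_cf$ with $(a,\eta,f)\in\mathcal H^1$.

An element of $\mathcal N_c^0$ has zero third component. Integration by parts shows that it is orthogonal to all such sections. So it vanishes.

The gluing map is smooth. Its inverse is given by $\partial_-$, Lemma 4.1.1(ii) and (6.5), so it is smooth too. With Proposition 6.3.1, this proves (c). □

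*Proof of (b).* By §6.1, it remains to compute the degree, and we may take $w$ good and $t$ small. On the piece coming from the reducible solution, $\partial_-$ is a diffeomorphism. This contributes $\pm1$.

For $n\ge1$, each other piece is connected and bounds $\{\lambda\ge0\}\subset\mathbf{Gl}$. The projection from that set to $\mathrm{Sym}^n\mathbb C$ is proper. So the piece has degree zero.

For $n=0$ we must show that the two zeros of $\lambda$ have opposite signs. Let $(c_\vartheta,f_\vartheta)$ be the family solving (6.4). Let $T_\vartheta$ be the derivative there of the map $(c,f)\mapsto(\mathcal S(c)+d_cf,G(c))$, which does not depend on $\vartheta$. Then
$$T_\vartheta(\dot c,\dot f)=\dot\lambda e,$$
and $\ell_\vartheta(\dot c)>0$ by differentiating (6.5).

The invertible operators $(\zeta,\lambda)\mapsto(T_\vartheta\zeta-\lambda e,\ell_\vartheta\zeta)$ trivialize $\det T_\vartheta$. In this trivialization $T_\vartheta$ reduces to the scalar $\dot\lambda/\ell_\vartheta(\dot c)$. This scalar has opposite signs at the two zeros.

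At a zero, $T_\vartheta$ is joined to $\mathcal D_{c_\vartheta}$ by replacing $\Psi$ with $\Psi_s=(1-s)\Psi+s\psi$. These operators are invertible, because $c_\vartheta$ is regular and $\Delta+\operatorname{Re}\langle\Psi_s,\psi\rangle$ is positive. When $n=0$ the index is zero for all the weights we have used, so kernels and cokernels do not depend on the weight. The two points therefore have opposite orientations in the sense of §5.2.

This computes $\deg\partial_-$. Exchanging the roles of $x_3\to\pm\infty$ computes $\deg\partial_+$. If $b_1=0$, the maps are onto for generic $w$. By Corollary 3.3.2 they are then onto for every $w$. □

### 6.5 A lower bound for all $t$

Rescale to $t=1$. On the end, radial integration from infinity gives $\omega=dx_1\wedge dx_2+d\varpi$, with $|\nabla^m\varpi|\le C_mr^{-2-m}$.

For large $L$, let $Y_L=X\#T^3$ be obtained by identifying opposite faces of the cube $\{|x_i|\le L/2\}$. Extend $\mathfrak s$ by the trivialization on the end. Let $\omega_L$ be obtained from $\omega$ by replacing $\varpi$ with $\chi(8r/L)\varpi$. There are no reducible solutions on $Y_L$, since $\omega_L$ has nonzero integral over a horizontal torus.

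**6.5.1 Proposition** *Suppose $\mathcal M^0_t$ is regular; no condition on $[\omega]$ is needed. For large $L$, all solutions on $(Y_L,\omega_L)$ are nondegenerate, and there are at most $\#\mathcal M^0_t$ of them.*

*Proof.* Replace $r$ by a comparable smooth periodic function. The maximum principle arguments of Section 3 then give, uniformly in $L$,
$$|\psi|\le C,\qquad|\beta|+|\nabla_3\alpha|\le Cr^{-3},\qquad|\alpha|^2\le1+Cr^{-3}.$$
The last bound holds because $u=|\psi|^2-1$ satisfies $\Delta u+u\le Cr^{-3}$ where $u>0$.

The flux of $F_A$ through a horizontal torus is zero, and $F_{12}=\frac12(1-|\alpha|^2)+O(r^{-3})$. So on the torus at height $x_3$,
$$\int\big|1-|\alpha|^2\big|\le C/|x_3|.$$
Combine this with the uniform gradient bound and the estimate for $\nabla_3\alpha$. It follows that $|\alpha|\to1$ as $r\to\infty$, uniformly in $L$. Choose the gauge with $\alpha>0$ for large $r$. By local compactness, the solutions then tend to $(0,(1,0))$ in $C^m$ as $r\to\infty$, uniformly in $L$.

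Hence any sequence of solutions $c_j$ with $L_j\to\infty$ has a subsequence that converges to some $c\in\mathcal M^0_t$, uniformly in $C^m$ on the cubes.

By regularity, $\mathcal D_c:L^2_1\to L^2$ is invertible on $M$. At the constant solution on a flat torus, $\mathcal D^2=\Delta+1$. Patch the two estimates with a cutoff at radius $L^{1/2}$. This gives
$$\|y\|_{L^2_1}\le C\|\mathcal D_{c_j}y\|_2\qquad\text{on }Y_{L_j}.$$
So $c_j$ is nondegenerate for large $j$.

Suppose $c_j'$ is a second sequence with the same limit. The operator $\Delta+|\psi_j|^2$ is uniformly coercive. Using exponential weights as in Lemma 4.1.1, it is also uniformly invertible on Hölder spaces. So we can choose gauges in which $y_j=c'_j-c_j$ satisfies $d_{c_j}^*y_j=0$ and $\|y_j\|_\infty\to0$. Then
$$\|y_j\|_{L^2_1}\le C\|Q(y_j,y_j)\|_2\le C\|y_j\|_\infty\|y_j\|_2 .$$
Thus $y_j=0$ for large $j$. Since $\mathcal M^0_t$ is finite, the bound follows. □

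*Proof of (d).* Let $\Lambda$ be the Novikov field over $\mathbb Q$, with trajectories weighted by their topological energy. A perturbation is *balanced* if its class is $2\pi c_1$. We use three published results.

1. For a non-balanced perturbation on a closed 3-manifold, monopole Floer homology with coefficients in $\Lambda$ is defined and depends only on the class of the perturbation. If all solutions are nondegenerate, it is the homology of a complex with one generator for each solution [KM1, §§29–30].
2. If the perturbation on $Y_2$ is non-balanced, the complex of $Y_1\#Y_2$ is chain homotopy equivalent to the mapping cone of $U_1-U_2$ on $\hat C(Y_1)\otimes C(Y_2)$ [KLT, Proposition 6.7].
3. For the balanced perturbation, the mapping cone of $U$ on $\hat C(X,\mathfrak s)$ has homology $\widehat{HF}(X,\mathfrak s)$ [KLT, Theorem 1.4].

On the flat $T^3$ with perturbation $dx_1\wedge dx_2$, the maximum principle gives $\beta=0$. It also gives $|\alpha|\le1$, and the vanishing of the flux then gives $|\alpha|=1$. So the constant solution is the only one, and it is nondegenerate. The complex of $T^3$ is therefore $\Lambda$, and $U_2=0$ for degree reasons.

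Since $[\omega]=2\pi c_1(\mathfrak s)$, the perturbation on the summand $X$ is balanced and the local system is trivial there. So the Floer homology of $(Y_L,\omega_L)$ has dimension $\operatorname{rank}\widehat{HF}(X,\mathfrak s)$ over $\Lambda$. Proposition 6.5.1 completes the proof. □

## Appendix: Vortices on $\mathbb C$

Put $\nabla_\pm=\nabla_1\pm i\nabla_2$, and use the same notation for ordinary derivatives of the complex functions $b$ and $e$ below. A *vortex* is a pair $v=(a,\alpha)$ with
$$\nabla_+\alpha=0,\qquad *da=\tfrac12(1-|\alpha|^2).$$
It has finite vortex number if $|\alpha|\to1$ at infinity. That number is then the number of zeros of $\alpha$.

**(V1)** By [T1, JT], vortices of number $n$ modulo gauge correspond to monic polynomials $P$ of degree $n$, that is, to points of $\mathrm{Sym}^n\mathbb C=\mathbb C^n$. The *standard* representative has $\alpha=Pe^{u_P}$, with $u_P$ real and depending smoothly on $P$. We have $|\alpha|\le1$ and $\int(1-|\alpha|^2)=4\pi n$. Both $1-|\alpha|$ and $\nabla\alpha$ decay exponentially. In particular, the difference of two standard vortices of the same number tends to zero at infinity.

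**(V2)** The linearized equations together with the gauge condition form the operator
$$\Theta_v(b,\eta)=\big(-i\nabla_-b+\bar\alpha\eta,\ i\nabla_+\eta+\alpha b\big).$$
Its $L^2$ kernel $K_v$ has complex dimension $n$, consists of exponentially decaying sections, and is the tangent space to $\mathrm{Sym}^n\mathbb C$. The $L^2$ metric is Kähler [T2, §2]. A computation gives
$$\Theta_v\Theta_v^*(e,\eta)=\Big((\Delta+|\alpha|^2)e,\ \big(\nabla^*\nabla+\tfrac12(1+|\alpha|^2)\big)\eta\Big).$$
The set $\{|\alpha|<\frac12\}$ has area at most $16\pi n/3$. By the argument of Lemma 4.1.1(i), $\Theta_v\Theta_v^*$ is bounded below by a positive constant depending only on $n$. The projection onto $K_v$ is $\Pi_v=1-\Theta_v^*(\Theta_v\Theta_v^*)^{-1}\Theta_v$.

**(V3)** By (V2) and the implicit function theorem, there is $\delta_n>0$ with the following property. For $k\in K_v$ with $\|k\|_2\le\delta_n$, there is a unique small $\nu_v(k)=k+\tau_v(k)$ with
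$$\Theta_v\nu_v(k)+Q(\nu_v(k),\nu_v(k))=0,\qquad\Pi_v\tau_v(k)=0 .$$
It satisfies $\tau_v(k)=O(\|k\|^2)$. Its derivatives in $k$ are bounded in each $L^2_m$, uniformly in $v$.

The map $k\mapsto[v+\nu_v(k)]$ is a chart of $\mathrm{Sym}^n\mathbb C$. It is injective for $\delta_n$ small, by the planar version of Lemma 4.1.1(iii). In these charts the $L^2$ metric is uniformly equivalent to the Euclidean one, so it is complete.

**(V4)** *There are $\delta,C>0$, depending only on $n$, such that if $|\alpha(0)|\le\delta$, then some $(b,\eta)\in K_v$ has norm at most $C$ and $|\eta(0)|\ge\frac12$.*

Otherwise there is a sequence $v_j$ with $\alpha_j(0)\to0$ for which no bounded sequence of such elements exists. A subsequence converges locally to a vortex $v_\infty$ of finite number with $\alpha_\infty(0)=0$. Varying the constant coefficient of its polynomial gives $k=(b,\eta)\in K_{v_\infty}$ with $\eta(0)=1$.

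Put $k_\rho=\chi(|z|/\rho)k$. For $\rho$ large and then $j$ large, $\Theta_{v_j}k_\rho$ is small in $L^2_1$. By (V2), $\Pi_{v_j}k_\rho$ is then close to $k_\rho$ in $L^2_2\subset C^0$. This is a contradiction.
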